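# Bounds for lattice points in thin hyperbolic annuli with arbitrary centres

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let Γ be an arithmetic Fuchsian group. We bound the number of points of a Γ-orbit in an annulus of area about $H$ surrounding a disc of area about $U$, with no condition on the orbit or on the centre. Selberg's lattice point theorem gives $O(H+U^{2/3})$. We lower the exponent $2/3$ for all $H\le U^{1/2-\epsilon}$. For bounded $H$ we reach the exponent $1/2$ predicted by the hyperbolic circle conjecture. As an application, we bound the wave kernel of a compact arithmetic surface pointwise up to logarithmic time, with only a logarithmic loss.

## 1. Introduction and statement of results

Let $\mathbf H$ be the upper half-plane with its hyperbolic distance $r(z,w)$, and put $u(z,w)=\cosh r(z,w)$. For a cofinite Fuchsian group $\Gamma\subset\mathrm{SL}_2(\mathbf R)$, put
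$$N_\Gamma(z,w,U)=\#\{\gamma\in\Gamma\mid u(z,\gamma w)\le U\}.$$
Selberg proved that $N_\Gamma(z,w,U)$ is a finite sum of terms $c_jU^{s_j}$ with $s_j\le1$, up to an error $O(U^{2/3})$; see [10, Theorem 12.1]. This estimate and its proof underlie Bruin's bounds on Green functions [3]. The error is conjectured to be $O(U^{1/2+\epsilon})$; see Phillips and Rudnick [13].

We consider the number of orbit points in an annulus of area $2\pi H$,
$$A_\Gamma(z,w;U,H)=N_\Gamma(z,w,U+H)-N_\Gamma(z,w,U).$$
Selberg's theorem bounds it by $O(H+U^{2/3})$, and the conjecture would give $O(H+U^{1/2+\epsilon})$. In particular, Selberg's theorem allows $U^{2/3}$ orbit points in a single annulus of area 1. Any improvement of his error term has to exclude this.

**Theorem 1.1.** *Let Γ be an arithmetic Fuchsian group, let $Y\subset\mathbf H$ be compact, and let $\epsilon>0$. For all $z,w\in Y$, $U\ge2$ and $1\le H\le U^{1/2}$, we have*

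(a) $A_\Gamma(z,w;U,H)\ll_{\Gamma,Y,\epsilon}U^{5/12+\epsilon}H^{1/2}+U^{55/84+\epsilon}$,

(b) $A_\Gamma(z,w;U,H)\ll_{\Gamma,Y}U^{1/2}H(\log U)^3$.

Part (a) saves a power of $U$ over Selberg's bound whenever $H\le U^\theta$ with $\theta<1/2$. Apart from the endpoint, this is the whole range in which the conjectured error term exceeds the area. Part (b) proves the conjectured bound for annuli of bounded area. The group may be cocompact or not, and it need not be a congruence group.

These are upper bounds for increments of $N_\Gamma$. They do not lower the exponent $2/3$ in the asymptotic formula for $N_\Gamma$ itself, and the method gives nothing new for $H\ge U^{1/2}$.

Part (b) has a spectral consequence. If Γ is cocompact, let $\phi_j$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $1/4+t_j^2$.

**Corollary 1.2.** *Let Γ be arithmetic and cocompact. Let χ be smooth, even and supported in $[-1,1]$, and put $\hat\chi(t)=\int\chi(s)e^{ist}ds$. For all $z,w\in\mathbf H$ and $3\le R\le\log T$,*
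$$\sum_j\hat\chi(t_j/T)\cos(Rt_j)\phi_j(z)\overline{\phi_j(w)}\ll_{\Gamma,\chi}T^{3/2}R^3.$$

Selberg's theorem gives this with $e^{R/6}$ in place of $R^3$.

The article is arranged as follows. Section 2 turns the problem into one about integral points on a quadric. Section 3 proves part (b) and the corollary. In Section 4 we cover the points by few algebraic curves. In Section 5 we compare several such coverings to prove part (a). An elementary bound on polynomials is left to an appendix.

Earlier work beyond Selberg's exponent concerns averages, almost all points, or special points. Petridis and Risager [12] and Biró (see [1]) average locally over the centre. Chatzakos and Dimakis [5] prove the conjecture for cocompact groups and almost all pairs $(z,w)$. Chatzakos, Cherubini, Lester and Risager [4] save a power of $\log U$ at pairs of Heegner points of different discriminants. At Heegner points thin annuli are controlled by the divisor bound, so the content of Theorem 1.1 is that the points are arbitrary. We know of no earlier power saving valid at all pairs of points, even for $H=1$.

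The proof of Theorem 1.1 uses no spectral theory. Section 3 adapts Fekete's argument on algebraic integers in sets of small capacity [8]. Section 4 rests on the determinant method of Bombieri and Pila [2], which Elkies [6] and Heath-Brown [9] applied to points near a variety. We let the height of an auxiliary surface enter the determinant, as in Ellenberg and Venkatesh [7], and we control that height by sublevel estimates in the manner of Kleinbock and Margulis [11]. Counting triples of nearby points goes back to Swinnerton-Dyer [14]. The remaining obstacle is that an auxiliary curve might carry many points. We remove it by varying the shape of the boxes in the covering.

## 2. Tools

### 2.1. Reduction to a quadric

Since Γ is arithmetic, there are a totally real field $K\subset\mathbf R$ and a quaternion algebra $\mathcal A$ over $K$ with the following properties. The algebra is split at the given real place $v_0$ and ramified at the other infinite places. Under a suitable isomorphism $\mathcal A\otimes_K\mathbf R\cong M_2(\mathbf R)$, the group Γ is commensurable with the group $\mathcal O^1$ of elements of norm 1 in an order $\mathcal O$. Either $\mathcal A$ is a division algebra, or $K=\mathbf Q$ and we may take $\mathcal O=M_2(\mathbf Z)$.

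Finitely many cosets $\mathcal O^1\gamma_i$ cover Γ. Replacing $w$ by the points $\gamma_iw$, we may assume $\Gamma=\mathcal O^1$.

Fix $K$-linear coordinates $x_1,\dots,x_4$ on $\mathcal A$ that are integral on $\mathcal O$ and diagonalise the reduced norm. The norm is definite at the infinite places other than $v_0$. So at those places the algebraic integers $x_i(\gamma)$ are bounded for $\gamma\in\Gamma$.

Choose $g_1,g_2$ in a compact subset of $\mathrm{SL}_2(\mathbf R)$ with $g_1z=i$ and $g_2i=w$. We identify γ with
$$g=g_1\gamma g_2=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
Then $\det g=1$ and $\|g\|^2:=a^2+b^2+c^2+d^2=2u(z,\gamma w)$. The $x_i$ are linear forms in $a,b,c,d$ with bounded coefficients, and conversely. This remains true if $g$ is multiplied by fixed rotations on both sides, which we shall do freely.

After putting $X=2U$ and renaming $2H$ as $H$, we have to bound the size of
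$$S=\{g\in g_1\Gamma g_2\mid X\le\|g\|^2\le X+H\}.$$
We assume that $X$ is large, and write
$$B=X^{1/2},\qquad\delta=H/X.$$

### 2.2. Polar coordinates

Let $k(\theta)$ be the rotation through θ. For each $g\in S$ we fix a representation
$$g=k(\theta_1)\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}k(\theta_2),\qquad\theta_1,\theta_2\in[0,2\pi),\quad|\lambda-B|\le B\delta.\tag{2.1}$$
We also use the linear forms
$$\alpha=\tfrac12(a+d)+\tfrac i2(c-b),\qquad\beta=\tfrac12(a-d)+\tfrac i2(b+c).$$
They satisfy $\det=|\alpha|^2-|\beta|^2$ and $\|\cdot\|^2=2|\alpha|^2+2|\beta|^2$. In the coordinates (2.1),
$$\alpha=\tfrac12(\lambda+\lambda^{-1})e^{i(\theta_1+\theta_2)},\qquad\beta=\tfrac12(\lambda-\lambda^{-1})e^{i(\theta_1-\theta_2)}.\tag{2.2}$$

### 2.3. Polynomials and their sizes

Let $\mathcal R=K[x_1,\dots,x_4]/(\det-1)$, and let $\mathcal R_D$ be the image of the polynomials of degree at most $D$. The monomials of degree at most 1 in $x_1$ form the *standard basis*. Exactly $(j+1)^2$ of them have degree $j$. The associated graded ring $K[x_1,\dots,x_4]/(\det)$ is a domain, so the degree is additive.

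The ring $\mathcal R$ has unique factorisation. Over $\bar K$ this holds because a matrix entry is prime and inverting it gives a localised polynomial ring. The property descends to $K$ by Hilbert's Theorem 90, since the units are constant.

Normalise the absolute values of $K$ so that the product formula holds. For $F\ne0$, let $\|F\|_v$ be the largest $v$-adic absolute value of a coefficient in the standard basis. Put
$$\Lambda(F)=\prod_{v\ne v_0}\|F\|_v.$$
The symbol $C_v$ denotes constants that equal 1 for almost all $v$. For polynomials of bounded degree we have three facts.

**(P1)** $\|FG\|_v\ge C_v^{-1}\|F\|_v\|G\|_v$, also for coefficients in $K_v$. This is Gauss's lemma at the places of good reduction, and follows from compactness at the others.

**(P2)** If $g\in S$ and $F(g)\ne0$, then $\Lambda(F)|F(g)|\gg1$. This is the product formula for $F(g)$.

**(P3)** The leading form of $F$, viewed as a form in $a,b,c,d$ modulo $ad-bc$, has norm $\gg\Lambda(F)^{-1}$. This is the product formula for a non-zero coefficient of top degree.

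For non-constant $F$ and a bounded set $\Omega\subset\mathrm{SL}_2(\mathbf R)$, we define the *size*
$$\sigma_\Omega(F)=\Bigl(\Lambda(F)\sup_\Omega|F|\Bigr)^{1/\deg F}.$$

### 2.4. Lines and planes

Suppose $1\le H\le X$. Let $S'$ be obtained from $S$ by deleting every line of $M_2(\mathbf R)$ that contains at least three points of $S$. No three points of $S'$ are collinear.

**Lemma 2.1.** *We have $\#(S\setminus S')\ll H\log X$.*

*Proof.* A deleted line lies on the quadric, so its direction is $K$-rational and isotropic. Hence $\mathcal O=M_2(\mathbf Z)$, and the direction is a primitive integral matrix $p$ of rank one. Multiplying on both sides by elements of $\mathrm{SL}_2(\mathbf Z)$ moves $p$ to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. This shows that only two lines on the quadric with direction $p$ meet Γ.

The polynomial $\|g+tp\|^2$ has leading coefficient $\|p\|^2$. So a deleted line has $\|p\|\ll H^{1/2}$ and contains $O(H^{1/2}/\|p\|)$ points of $S$. Finally, there are $O(V^2\log 2V)$ matrices $p$ with $\|p\|\le V$. ∎

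**Lemma 2.2.** *Let Π be an affine plane defined over $K$ by equations of height $X^{O(1)}$. If $\det$ is non-degenerate on the direction of Π, then $\#(S'\cap\Pi)\ll X^\epsilon$. In every case, $\#(S'\cap\Pi)\ll X^\epsilon H^{1/4}$.*

*Proof.* In the non-degenerate case, complete the squares and clear denominators. This maps $S'\cap\Pi$ injectively to the solutions of an equation $s^2-pt^2=q$ with $p\ne0$. Here $s,t,p,q$ are integers of $K$ all of whose conjugates are $O(X^{O(1)})$. If $q\ne0$, the divisor bound for ideals and Dirichlet's unit theorem give $O(X^\epsilon)$ solutions. If $q=0$, the points lie on two lines, so there are at most four.

In the degenerate case, $\mathcal O=M_2(\mathbf Z)$. Fix $g_0\in S'\cap\Pi$. Write the integral points of Π as $g_0+tq+sp$ with $s,t\in\mathbf Z$, where $p$ lies in the radical of the direction of Π. The equation $\det=1$ becomes
$$At^2+A't=Ms,$$
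with integer coefficients of size $X^{O(1)}$. They are not all zero, because the quadric contains no plane. If $AM=0$, the points again lie on two lines.

Suppose $AM\ne0$, and sort the solutions by $e=\gcd(t,M)$. There are $O(X^\epsilon)$ classes. We have $e\mid t$ and $(M/e)\mid At+A'$. Two distinct solutions in one class therefore satisfy $M\mid A(t-t')^2$, whence $|t-t'|\ge|M/A|^{1/2}$.

On the other hand, $\|g\|^2$ is a quartic in $t$ with leading coefficient $\gg(A/M)^2$. So $t$ is confined to four intervals of length $O(H^{1/4}|M/A|^{1/2})$. Each class thus has $O(H^{1/4})$ elements. ∎

## 3. Annuli of bounded area

*Proof of Theorem 1.1(b).* It suffices to treat $H=\tau$, where $\tau>0$ is a small constant. Divide the range of $(\theta_1,\theta_2)$ into $O_\tau(B)$ squares of side at most $\tau B^{-1/2}$. We show that the number $n$ of points of $S$ over one square is $O((\log X)^3)$.

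Rotate so that the square is centred at $(0,0)$. By (2.1), the four polynomials
$$a-B,\qquad d,\qquad\|g\|^2-X,\qquad\det g-1\tag{3.1}$$
have absolute value at most τ at our $n$ points. Their leading forms are $a$, $d$, $\|g\|^2$ and $\det g$.

Every monomial in $a,b,c,d$ of degree at least 3 is a sum of at most five terms, each of which is, up to sign, one of these leading forms times a monomial. This follows from
$$bc=ad-\det g,\qquad b^3=b\|g\|^2-a^2b-bd^2-c\cdot bc$$
and the analogous identity for $c^3$.

Use the supremum norm on the $n$ points. Let $\omega_j$ be the greatest distance from a monomial of degree $j$ in $a,b,c,d$ to the real polynomials of lower degree. Replacing the leading forms by the polynomials (3.1) gives
$$\omega_j\le5\tau\max(\omega_{j-1},\omega_{j-2})\qquad(j\ge3).$$
Since $\omega_j\le2X$ for $j\le2$, we obtain $\omega_j\le2X(5\tau)^{j/2-1}$. For monomials in the $x_i$, the same bound holds with an extra factor $C^j$, where $C$ does not depend on τ.

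Choose monomials $M_1,\dots,M_n$ in the $x_i$, greedily by increasing degree, that form a basis of the functions on the $n$ points. Let $j_1,\dots,j_n$ be their degrees. The determinant Δ of their values is a non-zero algebraic integer.

Adding a polynomial of lower degree to $M_i$ is a column operation, so
$$|\Delta|\le n!\prod_iC^{j_i}\omega_{j_i}.$$
Every other conjugate of Δ is at most $n!\prod_iC^{j_i}$ in absolute value. Taking the norm, and choosing τ small enough, we get
$$1\le\bigl(n^{[K:\mathbf Q]}X/\tau\bigr)^n\,2^{-(j_1+\dots+j_n)}.$$
At most $(j+1)^2$ of the $M_i$ have degree $j$, so $\sum j_i\gg n^{4/3}$ for $n\ge2$. Hence $n^{1/3}\ll\log(nX)$, which gives $n\ll(\log X)^3$. ∎

*Proof of Corollary 1.2.* By the pre-trace formula [10, Theorem 7.4 and §1.8], the sum is a constant multiple of $\sum_\gamma\kappa(r(z,\gamma w))$, where
$$\kappa(r)=\int_r^\infty\frac{T^2\chi'(T(s-R))}{\sqrt{\cosh s-\cosh r}}\,ds.$$
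This vanishes for $r>R+1/T$. Estimating directly for $r\ge R-2/T$, and integrating by parts otherwise, gives
$$\kappa(r)\ll e^{-R/2}\min(1,\,T^{-1}+|R-r|)^{-3/2}.$$
The $O(e^R)$ terms with $r\le R-1$ contribute $O(e^{R/2})$. By Theorem 1.1(b), there are $O(e^{R/2}R^3(1+\rho e^R))$ terms with $|r-R|\le\rho\le1$. Summing dyadically over $\rho\in[1/T,1]$ gives $O(R^3(T^{3/2}+T^{1/2}e^R))$. Since $e^R\le T$, the corollary follows. ∎

## 4. Covering the points by curves

Fix a small $\eta>0$. In Sections 4 and 5 we assume
$$X^{10/21}\le H\le X^{1/2-2\eta}.\tag{4.1}$$
Implied constants may depend on η.

### 4.1. Tiles and boxes

Subdivide $[0,2\pi)^2$ dyadically until the squares have side between $\delta^{1/2}/20$ and $\delta^{1/2}/10$. We call these final squares *tiles*. There are $O(\delta^{-1})$ of them, and (2.1) assigns each point of $S$ to one tile.

For a dyadic square Σ, let $\Omega_\Sigma$ be the set of all matrices (2.1) with $(\theta_1,\theta_2)\in\Sigma$. We write $\sigma_\Sigma$ for the size on $\Omega_\Sigma$.

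**Lemma 4.1.** *If $\Sigma=[0,2\pi)^2$, then $\sigma_\Sigma(F)\gg1$ for all non-constant $F$ of bounded degree.*

*Proof.* Put $\alpha^{[j]}=\alpha^j$ for $j\ge0$ and $\alpha^{[j]}=\bar\alpha^{-j}$ for $j<0$, and likewise for β. Write
$$F=\sum_{j,l}\alpha^{[j]}\beta^{[l]}p_{jl}(|\beta|^2),\qquad|j|+|l|+2\deg p_{jl}\le\deg F.$$
By (2.2), taking Fourier coefficients gives $|p_{jl}|\le\sup_{\Omega_\Sigma}|F|$ on an interval of length $\gg H\ge1$. So the leading coefficients of the $p_{jl}$ are $O(\sup|F|)$, and the same holds for the leading form of $F$. Now apply (P3). ∎

When working with a tile Σ, we rotate so that it is centred at $(0,0)$, and use the coordinates
$$g=\begin{pmatrix}a&ax\\ay&axy+a^{-1}\end{pmatrix}.\tag{4.2}$$
A *box* is a half-open rectangle $Q=I\times J$ inside
$$Q_\Sigma=[-\tfrac12\delta^{1/2},\tfrac12\delta^{1/2})^2.$$
Let $\Omega_Q$ be the set of matrices (4.2) with $(x,y)\in Q$ and $|a-B|\le2B\delta$, and let $\sigma_Q$ be the size on $\Omega_Q$. We have $\Omega_\Sigma\subset\Omega_{Q_\Sigma}$. Put
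$$Z(Q)=X|I||J|,$$
so that $Z(Q_\Sigma)=H$. Let $S_Q$ be the set of points assigned to Σ whose coordinates $(x,y)$ lie in $Q$.

**Lemma 4.2.** *Let $Z=Z(Q)\ge1$. There is a basis of $\mathcal R\otimes_K\mathbf R$, compatible with the filtration by degree, for which the following hold in bounded degree.*

(a) *$\sup_{\Omega_Q}|F|$ is comparable to the largest coefficient of $F$ in this basis.*

(b) *$\sup_{\Omega_Q}|FG|\gg\sup_{\Omega_Q}|F|\,\sup_{\Omega_Q}|G|$.*

(c) *The determinant of the standard basis of $\mathcal R_D$ with respect to this basis is comparable to $W_1\cdots W_D$, where*
$$\log W_j=\tfrac13j^3\log(\delta Z^{3/2})+O(j^2\log X)$$
*with an absolute implied constant.*

(d) *$\sigma_Q(F)\gg Z/B$ for non-constant $F\in\mathcal R$.*

We call it the *adapted basis*.

*Proof.* Let $(x_0,y_0)$ be the centre of $Q$, and define
$$y_1=\frac{a-B}{B\delta},\quad y_2=\frac{b-x_0a}{B|I|},\quad y_3=\frac{c-y_0a}{B|J|},\quad y_4=\frac{d-x_0c-y_0b+x_0y_0a}{B|I||J|}.$$
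The quadric becomes $y_2y_3=(1+\delta y_1)y_4-Z^{-1}$. As the basis we take the monomials in the $y_i$ that are not divisible by $y_2y_3$.

Put $\bar x=(x-x_0)/|I|$ and $\bar y=(y-y_0)/|J|$. On $\Omega_Q$, the triple $(y_1,\bar x,\bar y)$ ranges over a fixed rectangular solid, and
$$y_2=(1+\delta y_1)\bar x,\qquad y_3=(1+\delta y_1)\bar y,\qquad y_4=(1+\delta y_1)\bar x\bar y+\frac{Z^{-1}}{1+\delta y_1}.$$
For every value of $(\delta,Z^{-1})$ in the compact set $[0,1/4]\times[0,1]$, the basis monomials are linearly independent analytic functions on this solid. Compactness gives (a) and (b).

Without the denominators of the $y_i$, the change of basis is block triangular with respect to the degree. Its diagonal blocks and their inverses are bounded. So we may take $W_j$ to be the product of the denominators of the basis monomials of degree $j$. In that product, the denominators of $y_1$ and $y_4$ each occur $j^3/3+O(j^2)$ times, and those of $y_2$ and $y_3$ each occur $j^3/6+O(j^2)$ times. This gives (c).

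All four denominators are at least $Z/B$. So (d) follows from (a) and (P3). ∎

### 4.2. Auxiliary polynomials

For a box $Q$, put
$$\varphi(Q)=\delta Z(Q)^{3/2}X^\eta.$$

**Proposition 4.3.** *There are integers $D$ and $E$, depending only on η, such that the following hold for large $X$ and every box $Q$ with $Z(Q)\ge1$.*

(a) *If $\varphi(Q)\le1$, some non-zero element of $\mathcal R_D$ vanishes on $S_Q$.*

(b) *Let $F\in\mathcal R_D$ be non-constant with $\varphi(Q)\le\sigma_Q(F)$. Then some $G\in\mathcal R_E$ that is not divisible by $F$ vanishes at all zeros of $F$ in $S_Q$.*

*Proof.* (a) Suppose not. Then the values of the standard basis of $\mathcal R_D$ at suitable points of $S_Q$ have a non-zero determinant Δ. We have $|\Delta|_v\le C_v$ for $v\ne v_0$, and $|\Delta|\ll W_1\cdots W_D$ by Lemma 4.2. The product formula gives
$$0\le-\tfrac1{12}\eta D^4\log X+O(D^3\log X)+O_D(1).$$
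This is false if $D$ is a large multiple of $1/\eta$ and $X$ is large.

(b) Put $m=\deg F$. Let $e_1,\dots,e_l$ be the standard basis of $\mathcal R_{E-m}$, and put $s=\dim\mathcal R_E-l$. Suppose that no such $G$ exists. Then there are zeros $h_1,\dots,h_s\in S_Q$ of $F$ such that evaluation at these points identifies $\mathcal R_E/F\mathcal R_{E-m}$ with $K^s$. Consequently there is $\Delta\in K^\times$ with
$$\det\bigl(G_i(h_j)\bigr)=\Delta\cdot\det(G_1,\dots,G_s,Fe_1,\dots,Fe_l)\tag{4.3}$$
for all $G_i\in\mathcal R_E$, where the last determinant is taken in the standard basis. Indeed, both determinants are non-zero alternating $s$-forms on the quotient. The identity persists over each $K_v$.

Let $v\ne v_0$. By (P1), the matrix of multiplication by $F$ has an $l\times l$ minor of absolute value at least $C_v^{-1}\|F\|_v^l$. Taking for the $G_i$ the complementary standard basis elements gives
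$$|\Delta|_v\le C_v\|F\|_v^{-l}.$$
At $v_0$ we argue in the same way with the adapted basis. Lemma 4.2(a)–(c) gives
$$|\Delta|\ll W_{E-m+1}\cdots W_E\,\Bigl(\sup_{\Omega_Q}|F|\Bigr)^{-l}.$$

The product formula now yields $1\ll W_{E-m+1}\cdots W_E\,\sigma_Q(F)^{-ml}$. Since $l=E^3/3+O(mE^2)$ and $\sigma_Q(F)\ge\varphi(Q)$, we get
$$0\le-\tfrac13\eta mE^3\log X+O(m^2E^2\log X)+O_E(1).$$
This is false if $E$ is a large multiple of $D/\eta$ and $X$ is large. ∎

### 4.3. The covering

Define the integer $L$ by
$$X^{7/12-\eta}H^{-1/2}\le2^{-L}H<2X^{7/12-\eta}H^{-1/2}.$$
By (4.1), $0<L\ll\log X$. For $0\le i\le L$, a *grid box of shape $i$* is one of the $2^L$ boxes obtained from $Q_\Sigma$ by bisecting the first side $i$ times and then the second side $L-i$ times. Every grid box satisfies
$$\varphi(Q)\ll(H/B)^{1/4}X^{-\eta/2},$$
so Proposition 4.3(a) applies to it. Put
$$n_0=X^{5/12+2\eta}H^{1/2}.$$
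Over all tiles, there are $O(n_0)$ grid boxes of each shape.

**Proposition 4.4.** *Let $0\le i\le L$. The squares $Q_\Sigma$ can be partitioned into a total of $O(n_0)$ boxes with the following properties. Each box arises from a grid box of shape $i$ by repeated division into four equal similar boxes. For each box $Q$, the coordinates $(x,y)$ of the points of $S_Q$ lie on a real algebraic curve of degree $O(1)$.*

*Proof.* Fix a small constant $c_0>0$. Call a dyadic square or a box *special* if some irreducible $F\in\mathcal R_D$ has size less than $c_0$ on it. We choose $c_0$ so small that such an $F$ vanishes at all corresponding points of $S$, by (P2), and that $[0,2\pi)^2$ is not special, by Lemma 4.1.

We attach $O(1)$ irreducible polynomials to each grid box $Q$, so that their product vanishes on $S_Q$. There are three cases.

1. The tile lies in a special dyadic square. Each maximal special square has a polynomial of size less than $c_0$. We choose one and attach it to all grid boxes of all tiles in that square.
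2. Case 1 does not hold, but $Q$ lies in a special box of the bisection tree leading from $Q_\Sigma$ to the grid. We choose one polynomial for each maximal special box, and attach it to all grid boxes inside. Here $Q_\Sigma$ itself is not special, since $\Omega_\Sigma\subset\Omega_{Q_\Sigma}$.
3. In the remaining case, we attach the irreducible factors of the polynomial from Proposition 4.3(a). They have size at least $c_0$ on $Q$.

Starting from the grid, divide a box $Q$ into four whenever $\sigma_Q(F)<\varphi(Q)$ for some attached $F$. The smaller boxes inherit the attached polynomials. By Lemma 4.2(d), a divided box satisfies
$$Z(Q)^{1/2}\gg X^{-\eta}B/H\ge X^\eta.$$
So the process ends, and all boxes that occur have $Z\ge1$.

In a final box, Proposition 4.3(b) applies to every attached $F$. As $F$ is prime, the set $F=G=0$ on the quadric has dimension at most 1 and bounded degree. Its projection to the $(x,y)$-plane therefore lies on a curve of bounded degree.

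It remains to count the divisions. Let $P$ be a box and let $F$ have degree $m\ge1$. For fixed $a$, the function $F$ is a polynomial of degree at most $m$ in each of $x$ and $y$. Choose $a$ so that the supremum on $\Omega_P$ is attained on this slice, and apply Lemma A.1(a) with $s=2/3$. Among disjoint boxes $Q\subset P$ with a given value $Z(Q)=Z$, the number with $\sigma_Q(F)<\varphi(Q)$ is then
$$\ll\frac{Z(P)}Z\left(\frac{\delta Z^{3/2}X^\eta}{\sigma_P(F)}\right)^{2/3}.$$
This does not depend on $Z$, and $O(\log X)$ values of $Z$ occur. Hence the number of divisions inside $P$ caused by $F$ is
$$\ll Z(P)\,\delta^{2/3}X^\eta\,\sigma_P(F)^{-2/3}.\tag{4.4}$$

In case 3, take $P$ to be the grid box. In case 2, take $P$ to be the parent of the maximal special box. Either way $\sigma_P(F)\ge c_0$, and the numbers $Z(P)$ have sum $O(H)$ in each tile. These two cases cause $O(X^{1+\eta}\delta^{2/3})$ divisions in all.

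In case 1, take $P=Q_\Sigma$. Let $\Sigma^*$ be a maximal special square with polynomial $F$, and suppose it contains $t$ tiles. Lemma 4.2(d) gives $\sigma_{Q_\Sigma}(F)\gg H/B$, and we also have $\sigma_{Q_\Sigma}(F)\ge\sigma_\Sigma(F)$. Therefore
$$\sigma_{Q_\Sigma}(F)^{-2/3}\ll(B/H)^{1/6+\eta}\,\sigma_\Sigma(F)^{-1/2+\eta}.$$
On the parent of $\Sigma^*$, the size of $F$ is at least $c_0$. For fixed λ, the function $F$ is a trigonometric polynomial of degree at most $m$ in each $\theta_j$. Lemma A.1(b), applied on that parent with $s=1/2-\eta$, gives
$$\sum_{\Sigma\subset\Sigma^*}\sigma_\Sigma(F)^{-1/2+\eta}\ll t.$$
Summing (4.4) over all tiles, we find that the total number of divisions is
$$\ll X^{1+\eta}\delta^{2/3}(B/H)^{1/6+\eta}\ll X^{5/12+2\eta}H^{1/2}=n_0.\qquad∎$$

## 5. Annuli of larger area

### 5.1. Close triples

Put $\rho=X^{7/12}/H$. By (4.1), we have $1\le\rho^2\le H\le B$. Fix a constant $C$, and call $g\in S'$ *crowded* if two other points of $S'$ lie within distance $C\rho$ of it in $M_2(\mathbf R)$.

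**Lemma 5.1.** *The number of crowded points is $O\bigl(X^\eta(\rho^6+\rho^5H^{1/4})\bigr)$.*

*Proof.* Let $g+\nu$ and $g+\nu'$ be the two other points, with $\|\nu'\|\le\|\nu\|$. The vectors ν and $\nu'$ are linearly independent. Let $W$ be their span.

Both $|\alpha|^2$ and $|\beta|^2$ vary by $O(H)$ on $S$. It follows that
$$\operatorname{Re}\bigl(\overline{\alpha(g)}\alpha(\nu)\bigr)\ll H,\qquad\operatorname{Re}\bigl(\overline{\beta(g)}\beta(\nu)\bigr)\ll H,$$
and similarly for $\nu'$. So ν and $\nu'$ lie within $O(1)$ of the plane
$$T_g=\{h\mid\alpha(h)\in i\mathbf R\alpha(g),\ \beta(h)\in i\mathbf R\beta(g)\}.$$

This plane depends on two angles. Rounding them to multiples of $1/\rho$ leaves $O(\rho^2)$ planes. The differences of points of $S$ form a uniformly discrete set, because their coordinates are algebraic integers with bounded other conjugates. Each rounded plane therefore allows $O(\rho^2)$ choices for each of ν and $\nu'$. Altogether there are $O(\rho^6)$ pairs $(\nu,\nu')$.

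Only $O(\rho^5)$ of these pairs have $\det|_W$ degenerate. To see this, let $\nu''$ be the component of $\nu'$ orthogonal to ν in the Euclidean sense. It too lies within $O(1)$ of $T_g$. If $\|\nu''\|$ exceeds a large constant, then so does $\|\nu\|$, and $W$ is close to $T_g$. The form $\det|_{T_g}$ has eigenvalues $\pm1/2$, so $\det|_W$ is then non-degenerate. In the degenerate case, $\nu'$ thus lies within $O(1)$ of $\mathbf R\nu$. This leaves $O(\rho)$ choices of $\nu'$ for each of the $O(\rho^4)$ vectors ν.

Finally, write $\det(g+h)=\det g+\langle g,h\rangle+\det h$. Given ν and $\nu'$, the point $g$ lies on the affine plane
$$\langle g,\nu\rangle=-\det\nu,\qquad\langle g,\nu'\rangle=-\det\nu'.$$
Its direction is the complement of $W$ with respect to $\langle\ ,\ \rangle$, and this is degenerate exactly when $W$ is. Lemma 2.2 completes the proof. ∎

### 5.2. Comparison of the coverings

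*Proof of Theorem 1.1(a).* Assume (4.1) for the moment. In a given tile, a point of $S$ is determined by $(x,y)$. Indeed, two points with the same $(x,y)$ are at distance $O(H/B)=o(1)$, and $S$ is uniformly discrete. We may therefore regard the points as lying in the $(x,y)$-plane.

For each irreducible real plane curve of bounded degree, fix a partition of its real points into $O(1)$ arcs along which both $x$ and $y$ are weakly monotone. Single points count as arcs.

Apply Proposition 4.4 for every shape $i=0,\dots,L$. Each $g\in S'$ lies in a box $Q_i(g)$ of the $i$-th partition. Choose an arc $\mathcal C_i(g)$ through $g$ on a component of the curve belonging to that box. Each box provides $O(1)$ possible arcs.

Consider the partitions of shapes $i$ and $i+1$. Their boxes have comparable aspect ratios, so a box of one meets $O(1)$ boxes of the other that have at least its area. Hence only $O(n_0)$ quadruples
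$$\bigl(Q_i(g),Q_{i+1}(g),\mathcal C_i(g),\mathcal C_{i+1}(g)\bigr)$$
occur. If the two arcs differ, they lie on different irreducible curves, because they share the point $g$. By Bézout's theorem, such a quadruple accounts for $O(1)$ points.

After discarding $O(n_0\log X)$ points, we are therefore left with points satisfying
$$\mathcal C_0(g)=\mathcal C_1(g)=\dots=\mathcal C_L(g).$$
In each tile, group these points by their common arc, and order each group along the arc. By monotonicity, the members of a group that lie in a given box are consecutive.

For every box of shape $0$ or $L$ and every group meeting it, discard the last two members of the group in that box. This removes $O(n_0)$ further points. If $g$ survives, its next two successors in the group lie in both $Q_0(g)$ and $Q_L(g)$.

The box $Q_L(g)$ has width at most $2^{-L}\delta^{1/2}$, and $Q_0(g)$ has height at most $2^{-L}\delta^{1/2}$. By (4.2), the two successors are at distance
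$$\ll B\,2^{-L}\delta^{1/2}+B\delta\ll\rho$$
from $g$. So $g$ is crowded, for a suitable constant $C$. Lemmas 2.1 and 5.1 now give
$$\#S\ll X^{3\eta}\bigl(X^{5/12}H^{1/2}+X^{7/2}H^{-6}+X^{35/12}H^{-19/4}+H\bigr).$$
In the range (4.1) the first term dominates, so $\#S\ll X^{5/12+3\eta}H^{1/2}$.

If $H<X^{10/21}$, we enlarge $H$ to $X^{10/21}$ and obtain $\#S\ll X^{55/84+3\eta}$. If $X^{1/2-2\eta}<H\ll X^{1/2}$, we cover the interval by $O(X^{2\eta})$ intervals satisfying (4.1). Taking η small in terms of ε proves the theorem. ∎

## Appendix: Negative moments of polynomials

**Lemma A.1.** *Let $f\ne0$ be a function on a rectangle $P$, and let $m\ge1$. Assume one of the following.*

(a) *$f$ is a polynomial of degree at most $m$ in each variable, and $0<s<1$.*

(b) *$f$ is a trigonometric polynomial of degree at most $m$ in each variable, $P\subset[0,2\pi]^2$, and $0<s<1/2$.*

*Then the mean of $|f|^{-s/m}$ over $P$ is $O_{m,s}\bigl((\sup_P|f|)^{-s/m}\bigr)$.*

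*Proof.* First consider one variable $x$ in an interval $I$. Up to a constant, $|f|$ is a product of $n\le m$ factors $|x-\omega|$ in case (a), or of $n\le2m$ factors $|e^{ix}-\omega|$ in case (b).

For any such factor $\ell$, the set where $\ell\le t\sup_I\ell$ has measure $O(t|I|)$. This is clear if $\sup_I\ell\le2|I|$, and otherwise $\ell\ge\frac12\sup_I\ell$ throughout $I$. Since $ns/m<1$, the mean of $\ell^{-ns/m}$ is $O((\sup_I\ell)^{-ns/m})$. Hölder's inequality now proves the claim in one variable, because the product of the suprema is at least the supremum of the product.

In two variables, let $(x_0,y_0)$ maximise $|f|$ on the closure of $P$. Averaging over $y$ gives
$$O\bigl((\sup_y|f(x,y)|)^{-s/m}\bigr)=O\bigl(|f(x,y_0)|^{-s/m}\bigr).$$
Averaging this over $x$ finishes the proof. ∎

## References

[1] A. Biró, Local square mean in the hyperbolic circle problem and sums of Salié sums. arXiv:2604.11205.

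[2] E. Bombieri and J. Pila, The number of integral points on arcs and ovals. *Duke Mathematical Journal* **59** (1989), 337–357.

[3] P. Bruin, An approximate spectral representation and explicit bounds for Green functions of Fuchsian groups. Preprint, 2012.

[4] D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, The hyperbolic circle problem over Heegner points. arXiv:2506.13883.

[5] D. Chatzakos and P. Dimakis, Square root cancellation in the hyperbolic lattice counting problem over cocompact groups. arXiv:2609.33829.

[6] N. D. Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction. In: *Algorithmic Number Theory (ANTS-IV)*, Lecture Notes in Computer Science **1838**, Springer, 2000, 33–63.

[7] J. Ellenberg and A. Venkatesh, On uniform bounds for rational points on nonrational curves. *International Mathematics Research Notices* (2005), no. 35, 2163–2181.

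[8] M. Fekete, Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten. *Mathematische Zeitschrift* **17** (1923), 228–249.

[9] D. R. Heath-Brown, Sums and differences of three $k$th powers. *Journal of Number Theory* **129** (2009), 1579–1594.

[10] H. Iwaniec, *Spectral Methods of Automorphic Forms*, second edition. American Mathematical Society, 2002.

[11] D. Y. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds. *Annals of Mathematics* (2) **148** (1998), 339–360.

[12] Y. N. Petridis and M. S. Risager, Local average in hyperbolic lattice point counting, with an appendix by N. Laaksonen. *Mathematische Zeitschrift* **285** (2017), 1319–1344.

[13] R. Phillips and Z. Rudnick, The circle problem in the hyperbolic plane. *Journal of Functional Analysis* **121** (1994), 78–116.

[14] H. P. F. Swinnerton-Dyer, The number of lattice points on a convex curve. *Journal of Number Theory* **6** (1974), 128–135.
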